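# COUNTING THE HARVEST: EXACT HIGH-BARRIER RATE OF AN ACTIVATION PROCESS DRIVEN BY A NONLINEAR CHAIN

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the transition rate of a bistable impurity that reaches a heat bath only through an anharmonic chain, a model introduced and simulated by Reigada, Sarmiento, Romero, Sancho and Lindenberg. The transition state rate is exactly the same for all chains. In the limit of a high barrier, taken at fixed temperature, damping, coupling and anharmonicity, we prove that the correlation function of the reaction coordinate decays exponentially, and we obtain its transmission coefficient in closed form. The coefficient depends only on the distribution of the work done on the chain by a single force pulse, and this distribution need not be Gaussian. Turnover theory is thereby extended, with proof, to a nonlinear environment. The formula shows that the advantage of hard chains seen in the simulations is not universal. We identify regimes in which the hard chain gives the highest rate and others in which the soft chain does.

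## 1 Introduction

A molecule that has just crossed an activation barrier must give up energy to its surroundings, or else it will cross back. Kramers [1] showed that this exchange controls the rate at weak friction. Mel'nikov and Meshkov [2] bridged the weak and moderate friction regimes by treating the energy on successive approaches to the barrier as a random walk. Pollak, Grabert and Hänggi [3] extended their theory to memory friction. Refinements and new derivations continue to appear [4–6]. These classical turnover formulas are obtained by formal asymptotics for environments that respond linearly, so that the energy exchanged in one circuit of the well is Gaussian.

A mathematical literature has meanwhile established sharp rates for inertial dynamics, including cases with very degenerate noise [7–10]. There the temperature is sent to zero at fixed friction. The prefactor is then fixed by the behavior near the critical points of the potential, and the anharmonic thermal motion of an environment drops out.

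Nonlinear arrays, on the other hand, store and transport thermal energy quite differently from harmonic ones. Reigada *et al.* [11] embedded an undamped bistable impurity in a thermalized chain and simulated it at a barrier of about $3k_BT$. At their lowest damping the mean times between transitions were about 101, 453 and 1540 for hard, harmonic and soft chains. They concluded that in such regimes the hard chain is the better activator. We know of no rate formula for their model, nor of any determination of how far this ordering extends.

Here we let the barrier grow while leaving the chain untouched, so that its anharmonicity survives in full. We derive the rate in this limit and use it to compare the chains. Several ingredients are borrowed. The random walk picture and its Wiener–Hopf solution are due to Mel'nikov and Meshkov, and non-Gaussian steps are familiar from the quantum theory of harmonic baths [12]. The series form of the factorization is Spitzer's [13], and the symmetry of the work distribution is an instance of Crooks' relation [14]. We extract the rate from a resolvent, following Landim, Marcondes and Seo [15], with test functions in the spirit of hypocoercivity theory [16]. The new contributions are the identification of the step distribution for a nonlinear chain, the proof that it gives the rate of the full dynamics, and the comparison of chains.

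Section 2 describes the chains and their response to a pulse. Section 3 recalls the traditional turnover formula and sets up the impurity problem. The results are stated and proved in Section 4, and Section 5 discusses their scope.

## 2 Nonlinear Chains

We take $N\ge3$ unit masses with bond lengths $r_n=x_{n+1}-x_n$ and potential energy

$$U(x)=\sum_{n=1}^{N-1}V(r_n)+\frac K2\,(x_1^2+x_N^2),\qquad K>0. \tag{1}$$

The last term comes from the two springs that will join the ends to the impurity. We require only that $V$ be twice continuously differentiable, that $V'$ grow at most polynomially, and that $V$ grow at least linearly in $|r|$. This includes the hard, harmonic and soft potentials of Ref. [11],

$$V_h=\frac k2r^2+\frac{k'}4r^4,\qquad V_0=\frac k2r^2,\qquad V_s=\frac k{k'}\Big[|r|-\frac1{k'}\ln(1+k'|r|)\Big].$$

With $k_B=1$, $\beta=1/T$ and $\gamma>0$, the chain subject to an external force $\mathbf f$ obeys

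$$\ddot x=-\nabla U(x)-\gamma\dot x+\eta(t)+\mathbf f(t),\qquad \langle\eta_n(t)\eta_m(t')\rangle=2\gamma T\delta_{nm}\delta(t-t'), \tag{2}$$

where $\eta$ is Gaussian. We write $v=\dot x$, $\mathbf 1=(1,\dots,1)$, $\mathbf e=(1,0,\dots,0,1)$, $X=x_1+x_N$ and $Y=v_1+v_N$. The Gibbs measure of the chain is $\nu$, and $\mathbb P_0$ is the law of its stationary unforced motion.

Three properties will be used repeatedly.

1. A rigid translation affects only the end springs: $\nabla U(x+a\mathbf 1)=\nabla U(x)+Ka\mathbf e$ and $\mathbf 1\cdot\nabla U=KX$. Under $\nu$, the variable $X$ is Gaussian with variance $2T/K$ and is independent of the bonds. The bond density is proportional to $\exp[-\beta\sum V(r_n)-\beta K(\sum r_n)^2/4]$.

2. By Girsanov's theorem, adding a nonanticipating force with $\int|\mathbf f|^2dt\le a$ multiplies the path measure by a density whose second moment is at most $e^{a/2\gamma T}$. For small $a/\gamma T$ the change in total variation is therefore $O(\sqrt{a/\gamma T})$. These bounds do not involve $V$.

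3. The unforced chain relaxes to $\nu$ in total variation from every initial state. Indeed, Girsanov's theorem makes its transition probabilities equivalent to the nondegenerate Gaussian ones for $U=0$. Doob's theorem [17] states that mutually equivalent transition probabilities converge in total variation to the invariant measure.

We now ask how much energy the equilibrium chain absorbs when both ends receive the pulse $\mathbf f=Kg_*(t)\mathbf e$, with $g_*(t)=\operatorname{sech}^2t$. The work done is

$$W=K\int_{-\infty}^\infty g_*Y\,dt=-K\int_{-\infty}^\infty\dot g_*X\,dt. \tag{3}$$

The law $\mathbb P_*$ of the driven chain is given by

$$\frac{d\mathbb P_*}{d\mathbb P_0}=\exp\Big[\frac{\beta K}{2\gamma}\Big(\mathcal B-K\!\int g_*^2\,dt\Big)\Big],\qquad \mathcal B=\int g_*(\eta_1+\eta_N)\,dt .$$

Under $\mathbb P_0$ we have $\dot Y=\mathcal F-\gamma Y+\eta_1+\eta_N$, with $\mathcal F=-\mathbf e\cdot\nabla U$. Multiplying by $g_*$ and integrating gives

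$$\mathcal B=\frac\gamma K\,W-\mathcal G,\qquad \mathcal G=\int(g_*\mathcal F+\dot g_*Y)\,dt. \tag{4}$$

The reversal $x(t)\to x(-t)$ preserves $\mathbb P_0$ and $\mathcal G$ and changes the sign of $W$. Thus $d\mathbb P_*/d\mathbb P_0$ equals $e^{\beta W/2}$ times a factor that is even under reversal.

The work has a probability density. To see this, shift the path by $a(t)\mathbf 1$, with $a$ smooth and compactly supported. By property 1 this amounts to adding a deterministic force, so it yields an equivalent path measure. It also adds an arbitrary constant to $W$. A law on the line that is equivalent to all its translates is absolutely continuous.

The density $\varrho$ of $W$ under $\mathbb P_*$ therefore exists and satisfies

$$\varrho(-W)=e^{-\beta W}\varrho(W). \tag{5}$$

Let $\varphi(q)=\mathbb E_*e^{-qW}$. Since $\varphi(0)=\varphi(\beta)=1$, strict convexity gives $|\varphi(q)|\le\varphi(\operatorname{Re}q)<1$ for $0<\operatorname{Re}q<\beta$. Equation (5) also gives

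$$\hat\varphi(\xi)\equiv\varphi(\beta/2+i\xi)=\mathbb E_*\big[\operatorname{sech}(\beta W/2)\cos\xi W\big]. \tag{6}$$

## 3 Kramers Problem and the Impurity Variant

### 3.1 Traditional Turnover Theory

The relaxation rate of a double well is customarily written as $\kappa\,k^{TST}$, where $k^{TST}$ is the transition state rate and $\kappa$ is the transmission coefficient. For a weakly damped symmetric double well, Ref. [2] takes the energy lost in one circuit to be Gaussian with mean $\Delta$ and variance $2T\Delta$. The result is

$$\kappa_{MM}(\Delta)=\exp\Big\{\frac1{2\pi}\int_{-\infty}^\infty\ln\tanh\Big[\frac{\beta\Delta}2\Big(\xi^2+\frac14\Big)\Big]\frac{d\xi}{\xi^2+1/4}\Big\}. \tag{7}$$

This function increases strictly from $0$ to $1$ with $\Delta$. We do not assume it, but will recover it as a special case.

### 3.2 Impurity in a Nonlinear Chain

The reaction coordinate $y$ has mass $M$, velocity $p=\dot y$ and potential $M(y^2-1)^2/4$. It is neither damped nor directly exposed to noise. As in Ref. [11], it is inserted into a ring of $N$ masses and interacts with each of its two neighbors through $\frac K2[(y^2-1)/2-x_n]^2$. The simulations of Ref. [11] correspond to $M=1$. Increasing $M$ raises the barrier $M/4$ without changing the well and barrier frequencies.

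In the variables $u=x-\frac12(y^2-1)\mathbf 1$, with $F=K(u_1+u_N)$, the equations of motion are

$$\dot y=p,\qquad \dot p=y-y^3+\frac{yF}M,\qquad \dot u=v-yp\,\mathbf 1,\qquad \dot v=-\nabla U(u)-\gamma v+\eta . \tag{8}$$

The energy of the impurity, measured from the barrier top, is

$$E=M\Big(\frac{p^2}2-\frac{y^2}2+\frac{y^4}4\Big),\qquad \dot E=ypF .$$

On the separatrix of the free impurity, $y_*(t)=\sqrt2\operatorname{sech}t$ and $y_*^2/2=g_*$. This is the origin of the pulse of Section 2.

The equilibrium measure factorizes exactly. With $\zeta=(u,v)$ and $z=(y,p,\zeta)$, it is

$$d\mu=Z^{-1}e^{-\beta E}\,dy\,dp\,d\nu(\zeta),$$

and the stationary process is invariant under time reversal combined with $z\to\bar z=(y,-p,u,-v)$. The one-way flux through $y=0$ is $J=1/(\beta MZ)$. On each half-plane $\pm p>0$ we may therefore write

$$d\mu=\beta J\,e^{-\beta E}\,\frac{dy\,dE}{|p|}\,d\nu. \tag{9}$$

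The sum of the forward and backward transition state rates is

$$k^{TST}=4J=\frac{\sqrt2}\pi\,e^{-\beta M/4}\,[1+O(1/M)].$$

*At every barrier height, the potential of mean force is the bare double well, and $k^{TST}$ is independent of $V$, $N$, $K$ and $\gamma$.* All differences between chains reside in the transmission coefficient.

## 4 Results for Transition Rates

We use the same observable as Ref. [11], the equilibrium correlation function $C(t)=\langle y(t)y(0)\rangle/\langle y^2\rangle$.

**Result 1 (rate law).** *Fix $V$, $N$, $K$, $\gamma$ and $T$. Let $S_n$ be the sum of $n$ independent copies of the work (3) under $\mathbb P_*$. Then for every $t\ge0$,*

$$\lim_{M\to\infty}C(t/k^{TST})=e^{-\kappa t},\qquad \kappa=\exp\Big[-4\sum_{n\ \mathrm{odd}}\frac{\mathbb P(S_n<0)}n\Big]. \tag{10}$$

The series converges because $\mathbb P(S_n<0)\le\varphi(\beta/2)^n$, so $0<\kappa<1$.

There is also an integral form. By Eq. (5), $e^{-\beta W/2}\varrho^{*n}(W)$ is an even function with Fourier transform $\hat\varphi^n$. Integrating it against $e^{-\beta|W|/2}$ gives $\mathbb P(S_n<0)=\frac12\int\hat\varphi^n\,d\varpi$, where $\varpi$ is the Cauchy probability measure below. Hence

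$$\ln\kappa=\int\ln\frac{1-\hat\varphi(\xi)}{1+\hat\varphi(\xi)}\,d\varpi(\xi),\qquad d\varpi=\frac\beta{2\pi}\frac{d\xi}{\xi^2+\beta^2/4}. \tag{11}$$

If $W$ is Gaussian with mean $\Delta$, Eq. (5) forces the variance $2T\Delta$, and Eq. (11) reduces to Eq. (7).

**Result 2 (ordering of the chains).** *Let $\kappa_h$, $\kappa_0$ and $\kappa_s$ be the coefficients (10) of the hard, harmonic and soft chains with the same $k$, $N$, $K$, $\gamma$ and $T$. The two anharmonic chains may have different values of $k'$.*

*(a) For any $k,k'>0$, $N$ and $T$ there is a $\gamma_0$ such that, for each $\gamma>\gamma_0$, we have $\kappa_h<\kappa_0<\kappa_s$ for all sufficiently small $K$.*

*(b) Suppose $K+4k\le2$ and $N\ge2e^{\pi\sqrt{K+k}}$. Then for each $\gamma$ and $T$ we have $\kappa_h<\kappa_0<\kappa_s$ for all sufficiently large $k'$.*

*(c) Suppose $\gamma^2\ge8k$ and $K$ is sufficiently large. Then for each $T$ we have $\kappa_s<\kappa_0<\kappa_h$ for all sufficiently large $k'$.*

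Sections 4.1–4.5 prove Result 1. We examine in turn the barrier region, one circuit of a well, and the interior of the well, and then solve the resulting equation. Sections 4.6 and 4.7 prove Result 2. Throughout, $B$ denotes constants independent of $M$.

### 4.1 The Resolvent

The generator of Eq. (8) is $L=A+\gamma L_v$, where

$$A=A_0+FD+(v-yp\mathbf 1)\cdot\nabla_u-\nabla U\cdot\nabla_v,$$

$$A_0=p\,\partial_y+(y-y^3)\partial_p,\qquad D=M^{-1}y\,\partial_p,\qquad L_v=T\nabla_v^2-v\cdot\nabla_v .$$

Note that $A_0E=0$ and $DE=yp$. Brackets $\langle\cdot,\cdot\rangle$ and norms $\|\cdot\|$ refer to $L^2(\mu)$.

Fix $s>0$, put $\varepsilon=sk^{TST}=4sJ$ and $\sigma=\operatorname{sgn}y$, and define

$$f(z)=\varepsilon\int_0^\infty e^{-\varepsilon t}\,\mathbb E_z\sigma(t)\,dt,\qquad c_M=\langle\sigma,f\rangle,\qquad \phi(y,p)=\int f\,d\nu .$$

The function $f$ is bounded by 1, is odd under $(y,p)\to(-y,-p)$, and solves $Lf=\varepsilon(f-\sigma)$. We shall show that $c_M\to s/(s+\kappa)$.

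Let $\Psi$ be smooth, with derivatives of polynomial growth. By Itô's formula and time reversal, $\Psi$ lies in the domains of both $L$ and $L^*=-A+\gamma L_v$. Therefore

$$\langle f,A\Psi\rangle=\gamma\langle f,L_v\Psi\rangle+\varepsilon\langle\sigma-f,\Psi\rangle. \tag{12}$$

The symmetric form $-\frac12(\langle Lf_1,f_2\rangle+\langle f_1,Lf_2\rangle)$ is nonnegative on the domain of $L$. Its values on $(f,f)$, $(\Psi,\Psi)$ and $(f,\Psi)$ are $\varepsilon\langle\sigma-f,f\rangle\le\varepsilon$, $\gamma T\|\nabla_v\Psi\|^2$ and $-\gamma\langle f,L_v\Psi\rangle$. The Cauchy–Schwarz inequality gives

$$|\langle f,L_v\Psi\rangle|\le(\varepsilon T/\gamma)^{1/2}\,\|\nabla_v\Psi\|. \tag{13}$$

No smoothness of $f$ has been used. This matters, since the noise never moves the impurity off the invariant set $y=p=0$.

We record $f$ just outside the barrier region. Let $\delta_M=1/\ln M$ and $j_M(y)=\delta_M^{-1}j_0(y/\delta_M)$, where $j_0$ is a smooth probability density supported in $(1,2)$. Let $p(y,E)$ be the positive velocity at position $y$ and energy $E$. The outgoing and incoming profiles are

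$$h_M^\pm(E)=\int j_M(y)\,\phi\big(y,\pm p(y,E)\big)\,dy .$$

They are defined on any bounded energy interval once $M$ is large, and they are bounded by 1. We pass to a subsequence along which $c_M\to c$ and $h_M^\pm\to h^\pm$ weakly-$*$ in $L^\infty$. It suffices to show that $c=s/(s+\kappa)$ for every such subsequence.

### 4.2 The Barrier Region

Let $\vartheta(y)=\int_{|y|}^\infty j_M$, which equals 1 for $|y|\le\delta_M$ and vanishes for $|y|\ge2\delta_M$. If $\chi$ is smooth and $\chi'$ has compact support, then

$$A[\chi(E)\vartheta(y)]=-\sigma p\,j_M(|y|)\,\chi(E)+ypF\,\vartheta(y)\,\chi'(E).$$

By Eq. (9), the last term has $L^1(\mu)$ norm $O(J\delta_M^2)=o(J)$.

Apply Eq. (12) to $\Psi=\sigma\chi\vartheta$, with $\chi$ compactly supported in $E<0$. Apply it also to $\Psi=\operatorname{sgn}(p)\chi\vartheta$, with $\chi$ compactly supported in $E>0$. Both functions are smooth, odd and independent of $v$. The right side of Eq. (12) is $O(\varepsilon MJ)=o(J)$. Dividing by $J$ and using Eq. (9), we find in the limit $\int\chi e^{-\beta E}(h^+\mp h^-)\,dE=0$, with the upper sign in the first case. Thus

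$$h^-(E)=-\operatorname{sgn}(E)\,h^+(E)\quad\text{a.e.} \tag{14}$$

Next take $\Psi=\sigma(1-\chi\vartheta)$, with $\chi=1$ for $E\ge-1$ and $\chi=0$ for $E\le-2$. This function vanishes near $y=0$, so it too is smooth. Since $\mu(|y|<2\delta_M)\to0$, Eq. (12) becomes

$$2\beta J\int\chi e^{-\beta E}(h_M^+-h_M^-)\,dE=4sJ(1-c_M)+o(J).$$

Together with Eq. (14), this gives

$$s(1-c)=\beta\int_0^\infty e^{-\beta E}h^+(E)\,dE. \tag{15}$$

### 4.3 One Circuit of the Well

Start from a state $z$ with $y=\delta\in[\delta_M,2\delta_M]$, $p>0$, energy $E$ in a bounded set, and chain state $\zeta$. Let $\tau$ be the time taken to return to $y=\delta$, and let $z'$ and $E'$ be the state and energy on return. Expectations of primed quantities are restricted to the event $\tau\le\ln M$.

We claim that for bounded, uniformly continuous $\chi$,

$$\int\big|\mathbb E_z\chi(E')-\mathbb E_*\chi(E-W)\big|\,d\nu(\zeta)\longrightarrow0, \tag{16}$$

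uniformly in $E$ and $\delta$.

To prove this, set the clock so that the motion starts at $-t_\delta$, where $y_*(t_\delta)=\delta$ and $t_\delta>0$. The interval $I=[-t_\delta,t_\delta+1]$ has length $O(\ln\ln M)$. The coordinates $x=u+\frac12(y^2-\delta^2)\mathbf 1$ start from $\zeta$ and obey Eq. (2) with $\mathbf f=\frac K2(y^2-\delta^2)\mathbf e$. The impurity is a nonanticipating functional of their path, through

$$\ddot y=y-y^3+M^{-1}Ky\,(X-y^2+\delta^2).$$

As long as $|X|\le M^{1/8}$, the last term is $O(M^{-7/8})$. The initial velocity differs from that of $y_*$ by $O(1/M\delta)$. Gronwall's inequality amplifies these errors by $e^{B|I|}$, which is only a power of $\ln M$. Hence, for large $M$,

$$|y-y_*|+|p-\dot y_*|\le M^{-1/2} \tag{17}$$

until $|X|$ first exceeds $M^{1/8}$ in $I$.

Up to that time, $\int|\mathbf f-Kg_*\mathbf e|^2dt=O(|I|\delta_M^4)\to0$. By property 2, the stopped path of the chain is within $o(1)$ in total variation of the one driven by the deterministic pulse from the same $\zeta$.

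For the pulse-driven chain with $\zeta$ drawn from $\nu$, property 2 gives $\mathbb E|X(t)|\le B$ and $\mathbb E\sup_I|X|\le B|I|$. So the threshold $M^{1/8}$ is reached with vanishing probability.

When it is not reached, Eq. (17) shows that the return occurs at time $t_\delta+o(1)$, because $|\dot y_*|$ is of order $\delta\gg M^{-1/2}$ at both ends of the circuit. Since $y$ returns to its initial value, $E'-E=K\int ypX\,dt$ over the circuit. For fixed $a$, this equals $K\int_{-a}^a\dot g_*X\,dt$ up to an error of mean size $O(e^{-2a})+o(1)$.

Finally, switch the pulse off before time $-a$, both for the chain started from $\zeta$ and under $\mathbb P_*$. This changes each law by $O(e^{-2a})$. By property 3, the two modified laws on $[-a,a]$ merge as $t_\delta\to\infty$. Letting $M\to\infty$ and then $a\to\infty$ proves Eq. (16).

We now count circuits in equilibrium. Weight the level $\delta$ by $j_M(\delta)$. The substitution $d\delta=p\,dt$ and Eq. (9) show that upward crossings occur at rate $\beta J\,dm$, where

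$$dm=j_M(\delta)\,e^{-\beta E}\,d\delta\,dE\,d\nu .$$

By the Markov property, each crossing is followed by the process started from that state. Time reversal maps circuits to circuits and exchanges their ends. For continuous, compactly supported $\psi$ and $\chi$ it follows that

$$\int\psi(E)\,\mathbb E_z[\chi(E')f(z')]\,dm=\int\chi(E)\,f(\bar z)\,\mathbb E_z[\psi(E')]\,dm. \tag{18}$$

The strong Markov property gives $|f(z)-\mathbb E_zf(z')|\le2\varepsilon\ln M+\mathbb P_z(\tau>\ln M)$. Equation (16) with $\chi=1$ shows that this tends to zero in $\nu$-mean.

Let $M\to\infty$ in Eq. (18), and then let $\chi$ increase to 1. By Eq. (16), omitting $\chi$ on the left costs at most $\int|\psi|e^{-\beta E}\,\mathbb E_*[1-\chi(E-W)]\,dE$, which tends to zero. On the right, Eq. (16) provides strong convergence of the factor multiplying $f$. We obtain

$$\int\psi\,h^+e^{-\beta E}dE=\int h^-(E)\,\mathbb E_*\psi(E-W)\,e^{-\beta E}dE .$$

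By Eq. (5), this says that $h^+(E)=\mathbb E_*h^-(E-W)$. With Eq. (14), the profile $h\equiv h^+$ satisfies

$$h(E)=-\mathbb E_*\big[\operatorname{sgn}(E-W)\,h(E-W)\big]. \tag{19}$$

Since $W$ has a density, we may take $h$ to be uniformly continuous.

### 4.4 The Interior of the Well

Equation (19) needs the boundary condition $h(-\infty)=c$. Deep in the well the chain has no time to relax between oscillations, so the preceding argument is not available. We use instead test functions built from the total momentum $P=\mathbf 1\cdot v$ and the force $F$. They are useful because the relations

$$AP=-F,\qquad AF=KY-2Kyp$$

do not contain $V$.

Let $\alpha_1$ and $\alpha_2$ be smooth functions of $(y,p)$ supported in a fixed bounded set. Put

$$a=e^{\beta E}\alpha_1,\qquad b=\frac{e^{\beta E}\alpha_2}{2KT},\qquad a_1=Da+A_0b,\qquad b_1=Db,$$

and let $\Psi=a+bF+P(a_1+b_1F)$. Direct differentiation gives

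$$A\Psi=e^{\beta E}(A_0\alpha_1+D\alpha_2)+\mathcal N_1+\mathcal N_2,$$

$$\mathcal N_1=KbY+P\big[A_0a_1+F(Da_1+A_0b_1)+F^2Db_1-2Kyp\,b_1\big],\qquad \mathcal N_2=Kb_1(PY-2T).$$

Here $L_v\mathcal N_1=-\mathcal N_1$ and $L_v\mathcal N_2=-2\mathcal N_2$. Both remainders are thus in the range of $L_v$ and are controlled by Eq. (13). Define

$$R=|b|+|a_1|+|b_1|+|A_0a_1|+|Da_1|+|A_0b_1|+|Db_1| .$$

We insert $\Psi$ in Eq. (12), integrate over the Gaussian variables $v$ and $F$, and divide by $\beta J$. The result is

$$\Big|M\!\int\phi\,(A_0\alpha_1+D\alpha_2)\,dy\,dp\Big|\le B\Big(M\!\int e^{-\beta E}R^2\,dy\,dp\Big)^{1/2}+BJM\!\int e^{-\beta E}(|a|+R)\,dy\,dp. \tag{20}$$

In the three applications below, the last term is at most $J$ times a power of $M$ and so tends to zero.

Let $\psi$ and $j$ be smooth probability densities supported in $(-1,1)$ and $(0.9,1.1)$, respectively. Write

$$\Phi(\ell)=\int\psi(E+\ell)\,j(y)\,\phi\big(y,p(y,E)\big)\,dy\,dE$$

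for the average of $f$ at depth $\ell$ below the barrier top. Fix $\ell>1$. The constants that follow may depend on $\psi$ but not on $\ell$.

*Along the orbit.* Take $\alpha_2=0$ and $\alpha_1=\psi(E+\ell)\int_0^y(j_M-j)$ for $p>0$, with $\alpha_1=0$ otherwise. On the support, $p$ is comparable to $y$ for large $M$, and $y\,j_M(y)$ is bounded. Using $A_0(yp)=p^2+y^2-y^4$, we find $R\le By^2e^{-\beta\ell}$. Since $M\,dy\,dp=dy\,dE/p$, Eq. (20) gives

$$\Big|\int\psi(E+\ell)\,h_M^+\,dE-\Phi(\ell)\Big|\le Be^{-\beta\ell/2}+o(1).$$

*Down in energy.* Take $\alpha_1=0$ and $\alpha_2=\Theta(E)j(y)/y$ for $p>0$, with $\alpha_2=0$ otherwise. Here $\Theta$ has compact support and $\Theta'=\psi(E+M/5)-\psi(E+\ell)$. On the support, $\frac14\le p\le1$, $E\le1-\ell$ and $R\le Be^{\beta E}$. Hence

$$|\Phi(M/5)-\Phi(\ell)|\le Be^{-\beta\ell/2}+o(1).$$

*To the bottom.* On the rectangle $Q=\{|y-1|<0.2,\ |p|<0.5\}$ we have $E\le-M/20$. The probability density in $(y,p)$ that defines $\Phi(M/5)$ is supported in $Q$. So is the Gibbs density of the right well after a smooth cutoff and normalization, and the average of $\phi$ with this second density is $c_M+o(1)$.

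Let $\rho$ be the difference of the two densities. Choose a smooth $\theta(p)$ supported in $|p|<0.5$ with $\int p\,\theta\,dp=1$, and set

$$\alpha_1=\frac{\theta(p)}M\int_{-\infty}^y\!dy'\!\int\rho\,dp',\qquad \alpha_2=\frac1y\int_{-\infty}^p(\rho-MA_0\alpha_1)\,dp'.$$

Both functions are supported in $Q$, and $M(A_0\alpha_1+D\alpha_2)=\rho$. The derivatives entering $R$ are bounded by powers of $M$, so $R\le M^Be^{\beta E}$. The right side of Eq. (20) is then exponentially small, and $\Phi(M/5)-c_M\to0$.

Adding the three estimates gives $|\int\psi(E+\ell)h\,dE-c|\le Be^{-\beta\ell/2}$. Since $h$ is uniformly continuous and $\psi$ may be arbitrarily narrow,

$$\lim_{E\to-\infty}h(E)=c. \tag{21}$$

### 4.5 The Transmission Coefficient

The bound $\mathbb P(S_n<E)\le e^{\beta E/2}\varphi(\beta/2)^n$ shows that $S_n\to\infty$ almost surely. Iterating Eq. (19) and using Eq. (21), we get $h(E)=c\,\mathbb E(-1)^{n(E)}$, where $n(E)$ is the number of $n\ge1$ with $S_n<E$. In particular, $h(E)-c=O(e^{\beta E/2})$ as $E\to-\infty$.

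Define

$$H_+(q)=\int_0^\infty e^{-qE}h\,dE,\qquad H_-(q)=-\frac cq+\int_{-\infty}^0e^{-qE}(h-c)\,dE .$$

In the strip $0<\operatorname{Re}q<\beta/2$, Eq. (19) transforms into $(1+\varphi)H_+=-(1-\varphi)H_-$. There we can split

$$\ln\frac{1+\varphi}{1-\varphi}=\Lambda_++\Lambda_-,\qquad \Lambda_\pm(q)=2\sum_{n\ \rm odd}\frac1n\,\mathbb E\big[e^{-qS_n};\,\pm S_n>0\big].$$

The functions $\Lambda_+$ and $H_+$ are bounded and analytic for $\operatorname{Re}q\ge\beta/8$. The functions $\Lambda_-$ and $H_-+c/q$ are bounded and analytic for $\operatorname{Re}q\le\beta/4$.

The two sides of $e^{\Lambda_+}H_+=-e^{-\Lambda_-}H_-$ therefore define a single function on the plane. Its only singularity is a simple pole at $q=0$, it is bounded away from that pole, and it vanishes as $q\to+\infty$. Liouville's theorem gives

$$H_+(q)=\frac cq\,e^{-\Lambda_-(0)-\Lambda_+(q)} .$$

By Eq. (5),

$$\Lambda_+(\beta)=\Lambda_-(0)=2\sum_{n\ \rm odd}\frac{\mathbb P(S_n<0)}n ,$$

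so that $\beta H_+(\beta)=\kappa c$. Equation (15) now reads $s(1-c)=\kappa c$, that is, $c=s/(s+\kappa)$.

Let $C_\sigma(t)=\langle\sigma(t)\sigma(0)\rangle$. We have shown that the Laplace transform of $C_\sigma(t/k^{TST})$, which is $c_M/s$, tends to $1/(s+\kappa)$ for every $s>0$.

The sign $\sigma$ jumps by 2 at mean rate $2J$, so $|C_\sigma(t)-C_\sigma(t')|\le k^{TST}|t-t'|$. The rescaled functions are thus equicontinuous, and uniqueness of Laplace transforms implies that they converge to $e^{-\kappa t}$. Finally, $\|y-\sigma\|\to0$, so $C-C_\sigma\to0$ uniformly. This proves Result 1.

### 4.6 Weak Coupling

We next prove Result 2(a). The two terms on the right of Eq. (4) have opposite parity under time reversal and are therefore uncorrelated under $\mathbb P_0$. Since $\int g_*^2\,dt=4/3$, we obtain the exact identity

$$\frac{\gamma^2}{K^2}\,\mathbb E_0W^2=\frac{16}3\gamma T-\mathbb E_0\mathcal G^2 .$$

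Let $\gamma\to\infty$. The estimates in this paragraph are uniform in $K\le1$, because by property 1 the moments of the bonds and of $\nabla U$ are uniformly bounded. Integrating Eq. (2) shows that $x(t)-x(0)$ has root mean square $O((1+|t|)\gamma^{-1/2})$. Hence both $\mathcal F(t)-\mathcal F(0)$ and

$$\int\dot g_*Y\,dt=-\int\ddot g_*\,[X(t)-X(0)]\,dt$$

tend to zero in mean square. Since $\int g_*\,dt=2$, so does $\mathcal G-2\mathcal F(0)$. Integration by parts in $\nu$ gives $\langle\mathcal F^2\rangle=2T(K+\langle V''\rangle)$. Therefore

$$\frac{\mathbb E_0W^2}{K^2}=\frac{16T}{3\gamma}-\frac{8T(K+\langle V''\rangle)+o(1)}{\gamma^2}. \tag{22}$$

Now fix a large $\gamma$ and let $K\to0$. The variable $Y(t)$ is Gaussian with variance $2T$ under $\mathbb P_0$, so all moments of $W/K$ stay bounded. Also $d\mathbb P_*/d\mathbb P_0\to1$ in mean square. It follows that $m_2\equiv\mathbb E_*W^2\sim\mathbb E_0W^2$ is of exact order $K^2$, and that $\mathbb E_*W^4=O(m_2^2)$.

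By Eq. (6),

$$B^{-1}\le\frac{1-\hat\varphi(0)}{m_2}\le\frac{1-\hat\varphi(\xi)}{m_2}\le\frac12\Big(\xi^2+\frac{\beta^2}4\Big),$$

and $(1-\hat\varphi)/m_2$ converges pointwise to the upper bound. Since $\int\ln(\xi^2+\beta^2/4)\,d\varpi=\ln\beta^2$, dominated convergence gives

$$\int\ln(1-\hat\varphi)\,d\varpi=\ln(\beta^2m_2/2)+o(1).$$

The other factor in Eq. (11) satisfies $1\le1+\hat\varphi\le2$ for $|\xi|\le m_2^{-1/2}$. Elsewhere, on a set of $\varpi$-measure $O(m_2^{1/2})$, it is at least $1-\hat\varphi(0)\ge m_2/B$. Thus $\int\ln(1+\hat\varphi)\,d\varpi\to\ln2$, and $\kappa\sim\beta^2m_2/4$.

By Eq. (22), the upper and lower limits of $\kappa/K^2$ as $K\to0$ both have the expansion

$$\frac{4\beta}{3\gamma}-\frac{2\beta\bar k}{\gamma^2}+o(\gamma^{-2}),\qquad \bar k=\frac{\int V''e^{-\beta V}dr}{\int e^{-\beta V}dr}. \tag{23}$$

For every $k'>0$ and $r\ne0$ we have $V_h''=k+3k'r^2>k$ and $V_s''=k/(1+k'|r|)^2<k$. The thermal stiffness $\bar k$ therefore orders the three chains as stated in Result 2(a).

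### 4.7 Strong Anharmonicity

The mean work done by the force $g_*$ on a damped unit mass with spring constant $\lambda$ is

$$w(\lambda)=\frac1\pi\int_0^\infty\frac{\gamma\,G(\omega)\,d\omega}{\gamma^2+(\omega-\lambda/\omega)^2},\qquad G(\omega)=\Big[\frac{\pi\omega}{\sinh(\pi\omega/2)}\Big]^2, \tag{24}$$

where $G$ is the squared Fourier transform of $g_*$.

For the harmonic chain $W$ is Gaussian. Its mean is $\Delta_0=2K^2\int w\,d\mathsf m$, where $\mathsf m$ is the spectral measure of the stiffness matrix $\mathsf D=\nabla\nabla U$ in the unit vector $\mathbf e/\sqrt2$. This measure is supported in $(0,K+4k]$. From $\mathbf e\cdot\mathsf D\mathbf e=2(K+k)$ and $\mathsf D\mathbf 1=K\mathbf e$ we get

$$\int\lambda\,d\mathsf m=K+k,\qquad\int\lambda^{-1}d\mathsf m=K^{-1}. \tag{25}$$

For the soft chain, $|V_s'|\le k/k'$. The end masses then obey

$$\ddot X+\gamma\dot X+KX=2Kg_*+\eta_1+\eta_N+O(k/k').$$

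For the hard chain, the center of mass $\bar x$ obeys

$$N(\ddot{\bar x}+\gamma\dot{\bar x})+KX=2Kg_*+\textstyle\sum_n\eta_n .$$

Here $X-2\bar x$ is a linear combination of bonds. Its mean absolute value is $O(k'^{-1/4})$, uniformly in time, by properties 1 and 2.

Solving these two equations with their exponentially decaying Green functions shows that, as $k'\to\infty$, $W$ converges in law to Gaussians with means

$$\Delta_s=2K^2w(K),\qquad\Delta_h=\frac{4K^2}N\,w\Big(\frac{2K}N\Big). \tag{26}$$

The symmetry (5) passes to these limits. Each term of the series (10) converges, and the series is dominated because $\varphi(\beta/2)=\mathbb E_*\operatorname{sech}(\beta W/2)$ tends to a limit below 1. Thus $\kappa_s\to\kappa_{MM}(\Delta_s)$ and $\kappa_h\to\kappa_{MM}(\Delta_h)$, while $\kappa_0=\kappa_{MM}(\Delta_0)$. It remains to order the three means.

Write $\gamma/(\gamma^2+\xi^2)=\int_{|\xi|}^\infty2\gamma b\,(\gamma^2+b^2)^{-2}db$. Equation (24) then expresses $w$ as a mixture over $b>0$, with positive weights independent of $\lambda$, of the functions

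$$w_b(\lambda)=\int_{\omega_-}^{\omega_+}G\,d\omega,\qquad\omega_\pm=\tfrac12\big(\sqrt{b^2+4\lambda}\pm b\big).$$

The interval of integration has length $b$ and begins at $\omega_-\le\sqrt\lambda$. Since $-\pi<(\ln G)'<0$ for $\omega>0$,

$$e^{-\pi\sqrt\lambda}\,w(0)\le w(\lambda)<w(0)\qquad(\lambda>0).$$

The function $e^{-\pi\sqrt\lambda}$ is convex. Jensen's inequality, Eq. (25) and the condition on $N$ in Result 2(b) give

$$\Delta_0\ge2K^2w(0)\,e^{-\pi\sqrt{K+k}}\ge\frac{4K^2}N\,w(0)>\Delta_h .$$

To compare $\Delta_0$ with $\Delta_s$, we show that $\lambda w(\lambda)$ is strictly concave on $(0,2]$. Write $G(\omega)=\Gamma(\omega^2)$, so that

$$\Gamma(x)=4\prod_{n\ge1}\Big(1+\frac x{4n^2}\Big)^{-2}=4\Big(1-\frac{\pi^2x}{12}+\frac{\pi^4x^2}{240}-\cdots\Big).$$

The product shows that $\Gamma$ is completely monotone. Hence $\Gamma''$ is decreasing and $-\Gamma'$ is log-convex. The ratio $\Gamma''/(-\Gamma')$ is therefore largest at $x=0$, where it equals $\pi^2/10$.

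With $x_t=t\omega_+^2+(1-t)\omega_-^2$, differentiation gives

$$w_b'=b\int_0^1\Gamma'(x_t)\,dt<0,\qquad w_b''=b\int_0^1\Gamma''(x_t)\,\partial_\lambda x_t\,dt .$$

The weight $\partial_\lambda x_t=2[t\omega_++(1-t)\omega_-]/(\omega_++\omega_-)$ increases with $t$ and has mean 1, whereas $\Gamma''(x_t)$ decreases with $t$. Chebyshev's integral inequality gives

$$w_b''\le b\int_0^1\Gamma''(x_t)\,dt\le-\frac{\pi^2}{10}\,w_b' .$$

Thus $(\lambda w_b)''\le(2-\pi^2\lambda/10)\,w_b'<0$ for $\lambda\le2$, and the concavity follows.

By Eq. (25), $K\lambda^{-1}d\mathsf m$ is a probability measure with mean $K$ and variance $Kk>0$. For $K+4k\le2$, Jensen's inequality gives

$$\Delta_0=2K\int\lambda w(\lambda)\,\frac{K\,d\mathsf m}\lambda<2K^2w(K)=\Delta_s .$$

This proves Result 2(b).

For strong coupling, set

$$\mathcal I(\lambda)=\lambda^2w(\lambda)=\frac\gamma\pi\int_0^\infty\frac{\lambda^2\,\omega^2G(\omega)\,d\omega}{(\lambda-\omega^2)^2+\gamma^2\omega^2}.$$

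Let $\lambda_i$ and $\mathbf n_i$ be the eigenvalues and orthonormal eigenvectors of $\mathsf D$. Since $K\mathbf e\cdot\mathbf n_i=\lambda_i\,\mathbf 1\cdot\mathbf n_i$,

$$\Delta_s=2\,\mathcal I(K),\qquad\Delta_0=\sum_i(\mathbf 1\cdot\mathbf n_i)^2\,\mathcal I(\lambda_i),\qquad\Delta_h=N\,\mathcal I(2K/N).$$

The ratio $\lambda^2/[(\lambda-\omega^2)^2+\gamma^2\omega^2]$ is at most $4+4\omega^2/\gamma^2$ and tends to 1 as $\lambda\to\infty$. It is less than 1 when $2\lambda\le\gamma^2$. Hence $\mathcal I$ has a finite limit $\mathcal I_\infty$, and $0<\mathcal I(\lambda)<\mathcal I_\infty$ for $0<\lambda\le\gamma^2/2$.

As $K\to\infty$, two eigenvalues diverge and their modes concentrate on the end sites, with total weight 2 in the sum. The remaining modes have total weight $N-2$. Their eigenvalues tend to those of the chain with clamped ends, which lie in $(0,4k)$.

If $\gamma^2\ge8k$, the limit of $\Delta_0$ therefore lies strictly between $2\mathcal I_\infty$ and $N\mathcal I_\infty$, which are the limits of $\Delta_s$ and $\Delta_h$. This proves Result 2(c).

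## 5 Conclusions

At a high barrier, the whole influence of a nonlinear chain on the activation rate is contained in one probability distribution, that of the work done by a single separatrix pulse. Equation (10) converts this distribution into the rate for any admissible bond potential, damping, coupling and temperature. Its evaluation involves no rare barrier crossings.

Neither the hard nor the soft chain is always the better activator. At weak coupling, stiff bonds tie the neighbors of the impurity to the rest of the chain and reduce the energy they can accept. At strong coupling the neighbors must follow the impurity, and stiff bonds make the entire chain dissipate with them.

Equation (10) also shows that $\kappa\to0$ as $\gamma\to\infty$ for every chain. By property 2, $\mathbb P_*$ approaches $\mathbb P_0$, under which $W$ is symmetric, so each $\mathbb P(S_n<0)$ tends to $1/2$ and the sum grows without bound. The decline at high damping thus reflects poor energy exchange with a sluggish chain, and does not require spatial diffusion across the barrier.

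The values $k=K=0.1$ and $N=30$ of Ref. [11] satisfy the conditions of Result 2(b). For these values, at every damping and temperature, sufficiently anharmonic chains are ordered at high barriers in the sense opposite to that seen in the simulations. There is no contradiction. The simulations were performed at $M=1$, and we have not shown that their values $k'=1$ and $k'=5$ are large enough for Result 2(b) to apply.

We have also not estimated the speed of convergence in $M$. The time between circuits grows only as $\ln M$, so we expect the limit to be approached slowly when the chain is very weakly damped. In that case the chain remembers earlier pulses and successive energy losses are correlated. The crossover to that regime, and the limit of a long chain taken before that of a high barrier, remain open.
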